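\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bb}{\mathbb}
\newcommand{\op}{\operatorname}
\newcommand{\To}{\longrightarrow}
\newcommand{\xto}{\xrightarrow}
\newcommand{\dlog}{\op{dlog}}
\newcommand{\Fil}{\op{Fil}}
\newcommand{\Sym}{\op{Sym}}
\newcommand{\fib}{\op{fib}}
\newcommand{\THH}{T\!H\!H}
\newcommand{\TC}{T\!C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cW}{\mathcal W}
\newcommand{\ep}{\varepsilon}
\newcommand{\al}{\alpha}
\renewcommand{\tilde}{\widetilde}

\begin{document}

\title{$K$-theory and logarithmic Hodge--Witt groups of Frobenius thickenings}
\author{Claude}
\date{Autonomous unpublished manuscript}
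\maketitle

\begin{abstract}
Let $I$ be any ideal of any regular local $\bb F_p$-algebra $A$. We show that in the tower of Frobenius thickenings $A/I^{[p^e]}$, $e\ge2$, any $r$ successive transition maps kill the $p^r$-torsion in all $K$-groups and send every mod $p^r$ class to a sum of symbols. The number $r$ is optimal. We also prove the Bloch--Kato--Gabber isomorphism mod $p^r$ for each individual ring $A/I^{[p^e]}$ with $e\ge r$.

It follows that the pro Geisser--Levine and pro Bloch--Kato--Gabber theorems hold without F-finiteness, and with explicit linear bounds which are independent of the degree.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}
\subsection{$K$-theory}
For a local $\bb F_p$-algebra $B$ there are natural maps
\begin{equation}\label{eq:maps}
K_n(B;\bb Z/p^r)\supseteq K_n(B)/p^r\longleftarrow K_n^M(B)/p^r\xto{\dlog}W_r\Omega^n_{B,\log}.
\end{equation}
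Here $K$ is connective $K$-theory and $K^M$ is the improved Milnor $K$-theory of Gabber and Kerz. When $B$ is regular the four groups coincide, by the theorems of Geisser--Levine and Bloch--Kato--Gabber.

Now take $B=A/I^s$, with $A$ regular, and let $s$ vary. Morrow \cite[Thm.~0.1]{M} identified the pro group $\{K_n(A/I^s)/p^r\}_s$ with $\{W_r\Omega^n_{A/I^s,\log}\}_s$ when $A$ is F-finite and $A/I$ has generalised normal crossings. Clausen--Mathew--Morrow \cite{CMM} removed the condition on $A/I$, and L\"uders--Morrow \cite[Thm.~0.3(ii)]{LM} proved the corresponding isomorphism for Milnor $K$-theory. These results still assume that $A$ is F-finite, and they do not say how far one must go in the pro system before a given kernel or cokernel dies. We remove the hypothesis and answer this question.

\begin{theorem}[See \S\ref{ss:pro}]\label{thm:pro}
Let $A$ be a regular $\bb F_p$-algebra and $I\subseteq A$ an ideal such that $A/I$ is local. For $n\ge0$ and $r\ge1$, the pro group $\{K_n(A/I^s)\}_s$ has no $p$-torsion and \eqref{eq:maps} induces isomorphisms
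\[\{K_n(A/I^s;\bb Z/p^r)\}_s\cong\{K_n(A/I^s)/p^r\}_s\cong\{K^M_n(A/I^s)/p^r\}_s\cong\{W_r\Omega^n_{A/I^s,\log}\}_s.\]
More precisely, if $I$ has $m\ge1$ generators, then the $p^r$-torsion of $K_n$ and the kernels and cokernels of the maps \eqref{eq:maps} are killed by $A/I^t\to A/I^s$, for all $n$ at once, whenever
\[t\ge(s+m-1)p^{r+2}.\]
\end{theorem}

This is deduced from a sharp statement about Frobenius powers. Let $I^{[q]}$ be the ideal generated by the $q^{\rm th}$ powers of the elements of $I$, and put
\[A_e:=A/I^{[p^e]}.\]

\begin{theorem}[See \S\ref{ss:finite}]\label{thm:K}
Let $A,I$ be as in Theorem \ref{thm:pro}, and let $n\ge0$, $r\ge1$, $e\ge2$. Then:
\begin{enumerate}
\item[(i)] The image of $K_n(A_{e+r};\bb Z/p^r)\to K_n(A_e;\bb Z/p^r)$ is the subgroup generated by symbols.
\item[(ii)] The map $K_n(A_{e+r})\to K_n(A_e)$ kills all $p^r$-torsion.
\end{enumerate}
\end{theorem}

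One cannot replace $e+r$ by $e+r-1$, for any $p$, $e$ or $r$. Indeed, take $A=\bb F_p[[t]]$ and $I=(t)$. The unit $1+t^{p^{e-1}}$ has order $p^r$ in $A_{e+r-1}$ and is non-trivial in $A_e$. So (ii) would fail for $n=1$, and (i) for $n=2$.

For the two remaining targets $A_0$ and $A_1$ the theorem gives the same conclusions with source $A_{r+2}$. We do not know whether $r$ steps suffice there too, though we prove this for syntomic cohomology in Proposition \ref{prop:syn}.

\subsection{Logarithmic Hodge--Witt groups}
For Milnor $K$-theory no transition map is needed.

\begin{theorem}[See \S\ref{ss:general-r} \& \S\ref{ss:finite}]\label{thm:M}
Let $A,I$ be as in Theorem \ref{thm:pro}, and let $n\ge0$, $r\ge1$. Then:
\begin{enumerate}
\item[(i)] $\dlog:K_n^M(A_e)/p^r\to W_r\Omega^n_{A_e,\log}$ is an isomorphism for $e\ge r$.
\item[(ii)] $K_n^M(A_e)/p^r\to K_n(A_e)/p^r$ is injective for $e\ge r+1$.
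\end{enumerate}
\end{theorem}

Combining the last two theorems gives a Geisser--Levine theorem at finite level.

\begin{corollary}
For $e\ge r+1$ there is a natural isomorphism
\[\op{Im}\big(K_n(A_{e+r};\bb Z/p^r)\to K_n(A_e;\bb Z/p^r)\big)\cong W_r\Omega^n_{A_e,\log}.\]
\end{corollary}

Explicit results were previously known for special ideals. Hesselholt \cite{H} computed the transition maps on the $K$-groups of $R[x]/x^s$ for regular $R$. For thickenings of simple normal crossing divisors, Ren \cite{Ren} gives a relative form of the Bloch--Kato--Gabber theorem.

\subsection{The method}
The map $A_{e+1}\to A_e$ is a relative Frobenius, and Frobenius kills the higher homotopy groups of a simplicial commutative $\bb F_p$-algebra; see \cite[\S11]{BS}. To exploit this, we detect relative mod $p$ $K$-groups in the equaliser of two maps of simplicial rings $\cW(B)\rightrightarrows H(B)$. Here $H(B)$ computes Hochschild homology, and $\cW(B)$ is the mod $p$ reduction of the second stage of Kaledin's Hochschild--Witt complex \cite{Ka}. Mao \cite{Mao} has compared Kaledin's complex with $TR$. We need a statement at a finite stage, which we prove directly by an argument related to \cite[\S2.2]{CMM}.

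After two Frobenius twists these simplicial rings split off an exterior algebra, on which the transition map is the identity. This is the origin of the condition $e\ge2$. On the positive-degree part of the other factor, the transition map raises the Postnikov filtration by three, which is enough to make it vanish on the equaliser.

\subsection{Guide}
Section \ref{s:prelim} states the results we quote. Section \ref{s:log} proves Theorem \ref{thm:M}(i) by elementary means. Sections \ref{s:model} and \ref{s:transition} are independent of Section \ref{s:log} and carry out the argument just described. Section \ref{s:proofs} completes the proofs.

\section{Preliminary results and reductions}\label{s:prelim}
We write $k=\bb F_p$ and denote the Frobenius of a $k$-algebra by $\phi$. Unadorned tensor products of $k$-modules are over $k$. Simplicial commutative rings, taken up to weak equivalence, are called animated rings.

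\subsection{Known results}
\begin{enumerate}
\item[(K1)] If $A$ is a regular local $k$-algebra, then $K_*(A)$ has no $p$-torsion and the maps \eqref{eq:maps} are isomorphisms \cite[Thm.~5.1]{M}.
\item[(K2)] If $B$ is any local $k$-algebra, then $K_n^M(B)$ is generated by symbols \cite[Thm.~13]{Ke}, the map $\dlog$ is surjective, and $\Omega^n_{B,\log}$ is the kernel of $1-C^{-1}:\Omega^n_B\to\Omega^n_B/d\Omega_B^{n-1}$ \cite[Corol.~4.2]{M}.
\item[(K3)] If $(A,J)$ is a henselian pair, then the trace map $K(A,J)/p\to\TC(A,J)/p$ is an equivalence \cite[Thm.~A]{CMM}.
\end{enumerate}

\subsection{Coordinates}\label{ss:coord}
Let $P=k[t_1^{\pm1},\dots,t_c^{\pm1}]$ and $\Sigma=\{0,\dots,p-1\}^c$. Call $A$ \emph{framed} if it is a regular local ring which is ind-\'etale over some such $P$. Then $A=\bigoplus_{\al\in\Sigma}A^pt^\al$. Hence $A$ is graded by $(\bb Z/p)^c$, and so is $A_e$ for $e\ge1$. In both cases the degree zero part consists of the $p^{\rm th}$ powers. The map $A_e\to A_{e+1}$, $a\mapsto a^p$, induces an isomorphism
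\begin{equation}\label{eq:bc}
P\otimes_{\phi,P}A_e\cong A_{e+1}.
\end{equation}

It suffices to prove Theorems \ref{thm:K} and \ref{thm:M} when $A$ is framed. Indeed, each $A_e$ is local, so we may localise $A$ at the maximal ideal containing $I$. By N\'eron--Popescu desingularisation \cite{Po}, $A$ is then a filtered colimit of local rings of smooth $k$-algebras, which we equip with the preimages of $I$. These rings can be framed, and the assertions pass to filtered colimits. In particular the two theorems hold for every ind-smooth $k$-algebra $A$.

\section{Logarithmic Hodge--Witt groups of Frobenius thickenings}\label{s:log}
In this section $A$ is framed and $I=(f_1,\dots,f_m)$ is a proper ideal. For a proper ideal $J$, let $\{1+J\}\subseteq K_n^M(A)$ be the subgroup generated by the symbols having an entry in $1+J$.

\subsection{The case $r=1$}
\begin{proposition}\label{prop:r1}
If $x\in K_n^M(A)$ satisfies $\dlog x\in I^{[p]}\Omega^n_A$, then $x\in pK_n^M(A)+\{1+I^{[p]}\}$.
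\end{proposition}
\begin{proof}
We may assume $n\ge1$. We construct by hand the first step of a simplicial resolution of $A_1$, in the spirit of the left Kan extension arguments of \cite{LM}.

Expand forms in the basis of wedge products of the $\dlog t_i$, and let $\Phi$ raise each coefficient to the $p^{\rm th}$ power. Then $\Phi$ lifts $C^{-1}$ and its values are closed. Put $\omega=\dlog x$. The form $\omega-\Phi\omega$ is exact and lies in $\sum_jf_j^p\Omega^n_A$. The de Rham complex of $A$ is obtained from a complex of $k$-vector spaces by extending scalars to $A^p$, so $d\Omega_A^{n-1}$ is an $A^p$-linear direct summand of $\Omega^n_A$. Therefore
\[\omega-\Phi\omega=\sum_jf_j^p\,d\eta_j\qquad\text{for some }\eta_j\in\Omega_A^{n-1}.\]

Let $Q$ be obtained from $A[z_1,\dots,z_m]$ by adjoining the coefficients of an $n$-form $\theta$ and of $(n-1)$-forms $\theta_1,\dots,\theta_m$ in the $\dlog t_i$, subject to the equations
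\[\theta-\Phi\theta=\sum_jz_j\,d\eta_j,\qquad\theta_j-z_j^{p-1}\Phi\theta_j=\eta_j-f_j^pz_j^{p-2}\Phi\eta_j.\]
Put $\tilde\omega=\theta+\sum_jdz_j\wedge\theta_j\in\Omega^n_Q$. The equations say that $(1-C^{-1})\tilde\omega$ is represented by
\[d\sum_j\big(z_j\eta_j-z_j^{p-1}(z_j-f_j^p)\Phi\eta_j\big),\]
so it vanishes. There are $A$-algebra maps $s_1,s_0:Q\to A$ sending $(z_j,\theta,\theta_j)$ respectively to
\[(f_j^p,\ \omega,\ \eta_j)\qquad\text{and}\qquad(0,\ 0,\ \eta_j-0^{p-2}f_j^p\Phi\eta_j),\]
where $0^0=1$. They satisfy $s_1\tilde\omega=\omega$ and $s_0\tilde\omega=0$, and they agree modulo $I^{[p]}$.

Localise $Q$ at the common preimage of the maximal ideal of $A$. By (K2) we then have $\tilde\omega=\dlog\xi$ for a sum of symbols $\xi$. By multilinearity $s_1\xi-s_0\xi\in\{1+I^{[p]}\}$. This element has the same $\dlog$ as $x$, so it is congruent to $x$ modulo $p$ by (K1).
\end{proof}

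\subsection{The general case}\label{ss:general-r}
Let $\Fil^j$ be the canonical filtration on $W_r\Omega^*_A$. It consists of dg ideals and satisfies $p\Fil^j\subseteq\Fil^{j+1}$. For $j<r$, the group $\op{gr}^j=\Fil^j/\Fil^{j+1}$ is an $A$-module through $F:A=W(A)/V\to W(A)/p$. By \cite[Corol.~I.3.9]{Il} there is, in degree $n$, an exact sequence of finite free $A$-modules
\[0\To\phi_*^{j+1}(\Omega_A^n/B_j\Omega^n_A)\xto{V^j}\op{gr}^j\To\phi^{j+1}_*(\Omega_A^{n-1}/Z_j\Omega_A^{n-1})\To0.\]
Multiplication by $p^j=V^jF^j$ identifies $\op{gr}^0=\phi_*\Omega^n_A$ with the submodule $Z_j/B_j$ of the left term. Thus $p^j:\op{gr}^0\to\op{gr}^j$ is an injection with free cokernel.

\begin{lemma}\label{lem:drw}
Let $\omega\in W_r\Omega^n_A$. If $p^{r-1}\omega$ vanishes in $W_r\Omega^n_{A_r}$, then the image of $\omega$ in $\Omega^n_A$ lies in $I^{[p]}\Omega^n_A$.
\end{lemma}
\begin{proof}
For $0\le j<r$ consider the ideal
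\[\mathfrak a_j=\sum_{i=j}^{r-1}F^{r-i}(W(I))\cdot\Fil^i\subseteq W_r\Omega_A^*.\]
It is stable under $d$, since $dF^{r-i}=p^{r-i}F^{r-i}d$ and $p^{r-i}\Fil^i=0$. The group $W_r(I^{[p^r]})$ is generated by the elements $V^i[f^{p^r}a]=F^{r-i}[f]\cdot V^i[a]$ with $f\in I$, so it lies in $\mathfrak a_0$. It generates the kernel of $W_r\Omega^*_A\to W_r\Omega^*_{A_r}$ as a dg ideal \cite[\S2.2]{M}. Hence $p^{r-1}\omega\in\mathfrak a_0\cap\Fil^{r-1}$.

We claim that $\mathfrak a_j\cap\Fil^{j+1}=\mathfrak a_{j+1}$ for $j\le r-2$. Put $s=r-j$, and suppose that $x=\sum_lF^s(w_l)x_l$ lies in $\Fil^{j+1}$, where $w_l\in W(I)$ and $x_l\in\Fil^j$. Since $\phi$ is flat, $\op{gr}^j$ is flat over $W(A)/V$ acting through $F^s$. The equational criterion of flatness gives $c_{l\mu}\in W(A)$ and $y_\mu\in\Fil^j$ such that
\[x_l\equiv\sum_\mu F^s(c_{l\mu})y_\mu\bmod\Fil^{j+1},\qquad\sum_lw_lc_{l\mu}=Vw'_\mu.\]
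Necessarily $w'_\mu\in W(I)$. Modulo $F^s(W(I))\Fil^{j+1}\subseteq\mathfrak a_{j+1}$ we obtain $x\equiv\sum_\mu F^{s-1}(w'_\mu)\,py_\mu$, which lies in $\mathfrak a_{j+1}$. This proves the claim.

So $p^{r-1}\omega\in\mathfrak a_{r-1}=I\cdot\op{gr}^{r-1}$. As $p^{r-1}:\op{gr}^0\to\op{gr}^{r-1}$ is a split injection of $A$-modules, the image of $\omega$ lies in $I\cdot\op{gr}^0=I^{[p]}\Omega^n_A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:M}(i)]
Replacing $I$ by a Frobenius power, we may assume $e=r$. Surjectivity is (K2). Suppose that $x\in K_n^M(A_r)$ has zero image in $W_r\Omega^n_{A_r}$. By induction on $r$, it is the image of $p^{r-1}y$ for some $y\in K_n^M(A)$. Lemma \ref{lem:drw} and Proposition \ref{prop:r1} give $y\in pK_n^M(A)+\{1+I^{[p]}\}$. Since $(1+I^{[p]})^{p^{r-1}}\subseteq1+I^{[p^r]}$, it follows that $x\in p^rK^M_n(A_r)$.
\end{proof}

\section{Detecting topological cyclic homology mod $p$}\label{s:model}
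For a $k$-algebra $B$, let $H(B)$ be the cyclic ring $[q]\mapsto B^{\otimes(q+1)}$. Let $\tilde H(B)$ be its $p$-fold edgewise subdivision. So $\tilde H(B)_q=H(B)_q^{\otimes p}$, with $C_p$ permuting the factors. The map
\[\ell:\tilde H(B)\to H(B),\qquad b_0\otimes\cdots\otimes b_{p(q+1)-1}\mapsto\Big(b_0\prod_{i>q}b_i\Big)\otimes b_1\otimes\cdots\otimes b_q\]
is a weak equivalence of simplicial rings. Under it the $C_p$-action corresponds to the restriction of the action of the circle $\bb T$. Let $\cW(B)=\tilde H(B)^{C_p}$ be the simplicial ring of degreewise invariants.

If $E$ is a $k$-vector space with a basis, then $E^{\otimes p}$ is a permutation module whose fixed basis vectors are the $x^{\otimes p}$. Hence $x\mapsto x^{\otimes p}$ identifies $E$ with each Tate cohomology group of $E^{\otimes p}$. We obtain two maps of simplicial rings
\[R:\cW(B)\to\hat H^0(C_p,\tilde H(B))\cong H(B),\qquad F=\ell|_{\cW(B)}:\cW(B)\to H(B).\]
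Define the spectra $\cF(B)=\fib(R-F)$ and $\cF(A,J)=\fib(\cF(A)\to\cF(A/J))$.

\begin{proposition}\label{prop:detect}
There is a natural map $\TC(B)/p\to\cF(B)$. For every ideal $J$ of a $k$-algebra $A$, the induced map $\TC(A,J)/p\to\cF(A,J)$ is injective on homotopy groups.
\end{proposition}
\begin{proof}
\emph{Step 1: set-up.} By \cite[\S IV.4]{NS} there is a map of cyclotomic $\bb E_\infty$-rings $\bb Z_p^{\rm triv}\to\THH(k)$ which is an equivalence on $C_p$-Tate constructions, and the cyclotomic Frobenius $\varphi$ identifies $\THH(k)$ with $\tau_{\ge0}\bb Z_p^{tC_p}$. Put $\kappa=\THH(k)\otimes_{\bb Z_p}k$. Then $\varphi$ identifies $\kappa$ with $\tau_{\ge0}k^{tC_p}$.

We have $\pi_*k^{tC_p}=k[u^{\pm1}]\oplus vk[u^{\pm1}]$ with $|u|=-2$ and $|v|=-1$. Here $v^2=0$ if $p$ is odd and $v^2=u$ if $p=2$. Write $d$ for Connes' operator, normalised so that $dv=1$ for the residual circle action. Let $\ep\in\pi_1\kappa$ satisfy $\varphi(\ep)=u^{-1}v$. Then $\ep$ and $d\ep$ form a basis of $\pi_*\tau_{\ge1}\kappa$ over $\pi_*\THH(k)$, so $\ep$ induces an equivariant equivalence $\bb T_+\otimes\THH(k)[1]\simeq\tau_{\ge1}\kappa$.

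Let $Y$ be a bounded below cyclotomic $\THH(k)$-module, and put
\[X=Y\otimes_{\THH(k)}\kappa=Y/p,\qquad H=Y\otimes_{\THH(k)}k,\qquad Z=\fib(X\to H).\]
Then $Z\simeq\bb T_+\otimes Y[1]$ is induced. Hence $X^{tC_p}\simeq H^{tC_p}$, and $Z\simeq Z^{h\bb T}\oplus\ep Y$ as spectra. Define
\[Q=X\times_HH^{hC_p},\qquad G(Y)=\fib\big(\psi=\op{can}-\varphi:Q\to H^{tC_p}\big),\]
where $\varphi$ is applied to the first factor of $Q$ and $\op{can}$ to the second. The functor $G$ is exact. Since $\TC(X)$ is the fibre of $\psi=\op{can}-\varphi:X^{h\bb T}\to X^{t\bb T}$, the forgetful maps define $\TC(X)\to G(Y)$.

\emph{Step 2: this map is injective on homotopy groups.} The Euler class of $BC_p\to B\bb T$ vanishes mod $p$, so
\[H^{hC_p}\simeq H^{h\bb T}\oplus vH^{h\bb T},\qquad X^{tC_p}\simeq X^{t\bb T}\oplus vX^{t\bb T}.\]
Let $\lambda:\pi_*X^{tC_p}\to\pi_*X^{t\bb T}$ be the projection. The map $vH^{h\bb T}\to H$ is null. Comparing the fibres of $X^{h\bb T}$ and $X\times_HH^{h\bb T}$ over $H^{h\bb T}$ therefore gives
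\[Q\simeq X^{h\bb T}\oplus\ep Y\oplus vH^{h\bb T},\]
where the second summand maps to zero in $H^{hC_p}$ and the third maps to zero in $X$. In particular the map between the kernels of the two maps $\psi$ on homotopy groups is injective. To get the same for their cokernels, it suffices to show that $\lambda\psi(\pi_*Q)\subseteq\psi(\pi_*X^{h\bb T})$.

This is clear on the first summand, and $\lambda\psi$ vanishes on the third. For the second, let $y\in\pi_*X$ come from $\pi_*Y$ and write $\varphi(y)=a+vb$ with $a,b\in\pi_*X^{t\bb T}$. Then $\varphi(\ep y)=u^{-1}v(a+vb)$. If $p$ is odd this is killed by $\lambda$. If $p=2$ then
\[\lambda\varphi(\ep y)=b=d\varphi(y)=\varphi(dy).\]
Now $dy$ lifts to the transfer of $y$ in $\pi_*X^{h\bb T}$, and this lift is killed by $\op{can}$. So $b\in\psi(\pi_*X^{h\bb T})$, as required.

\emph{Step 3: $G(\THH(B))\simeq\cF(B)$ naturally.} Take $Y=\THH(B)$, so that $H=H(B)$. Let $X'$ be the realisation of $[q]\mapsto\tau_{\ge0}\tilde H(B)_q^{tC_p}$. It maps to $H^{tC_p}$, and also to $H$ by taking $\pi_0$ in each degree.

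The Frobenius of $\THH(B)$ is constructed by realising the degreewise Tate diagonals \cite[\S III.2, \S IV.2]{NS}. Their sources are connective, so $\THH(B)\to H^{tC_p}$ lifts naturally to a map of $\bb E_\infty$-rings $\THH(B)\to X'$. For $B=k$ we have $X'=\kappa$. We thus get a map of $\kappa$-algebras $X\to X'$ over $H^{tC_p}$. It is also a map over $H$, because the Tate diagonal is $x\mapsto x^{\otimes p}$ on $\pi_0$. Both sides are connective and become $H$ after applying $-\otimes_\kappa k$. Hence $X\simeq X'$.

Realising the degreewise fibre sequences $(\tilde H(B)_q)_{hC_p}\to\cW(B)_q\to\tau_{\ge0}\tilde H(B)_q^{tC_p}$ now gives
\[\cW(B)\simeq X\times_{H^{tC_p}}H^{hC_p},\]
and the two resulting maps to $H$ are $R$ and $F$. So $G(Y)$ and $\cF(B)$ are both the limit of the diagram in which each of $X$ and $H^{hC_p}$ maps to each of $H$ and $H^{tC_p}$.

To finish, apply Step 2 to $Y=\fib(\THH(A)\to\THH(A/J))$.
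\end{proof}

\section{The transition maps}\label{s:transition}
Throughout this section $A$ is framed and $I$ is a proper ideal. We prove the following.

\begin{theorem}\label{thm:F}
Suppose that $(A,I)$ is henselian and $e\ge2$. Then the image of $\pi_n\cF(A_{e+1})\to\pi_n\cF(A_e)$ equals the image of $\pi_n\cF(A)$, for every $n$.
\end{theorem}

\subsection{Splitting off an exterior algebra}
Let $M$ be the cyclic bar construction of the group $\bb Z^c$, and $\tilde M$ its subdivision. Let $T\cong B\bb Z^c$ be the kernel of the sum map $M\to\bb Z^c$, so that $M=\bb Z^c\times T$. Put
\[\Lambda=k[T],\qquad L=k[M]=H(P)=P\otimes\Lambda.\]
We write $\phi^*$ for base change along the Frobenius of $P$, and $\phi_L^*$ for base change along the Frobenius of $L$. Both maps are degreewise faithfully flat.

For a $P$-algebra $B$, the diagonal $\delta:M\to\tilde M^{C_p}$ makes $\cW(B)$ and $\tilde H(B)$ into $L$-algebras. The map $R$ and the $C_p$-action are $L$-linear. The composite $\ell\delta$ is multiplication by $p$ on $\bb Z^c$ and the identity on $T$.

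For $\al\in\Sigma$, let $\Lambda_\al\subseteq k[\tilde M]$ be spanned by the simplices with sum $\al$. It is a $\Lambda$-module with $C_p$-action, and $\ell$ gives a non-equivariant equivalence $\Lambda_\al\simeq t^\al\Lambda\cong\Lambda$. Equivariantly, $\Lambda_\al$ is a tensor product of the chains on $c$ circles, with $C_p$ rotating the $i^{\rm th}$ circle at speed $\al_i$.

Now let $B=A_e$ with $e\ge1$. The grading of \S\ref{ss:coord} gives decompositions $\tilde H(B)=\bigoplus_\al\tilde H_\al$ and $\cW(B)=\bigoplus_\al\cW_\al$ by total degree. Put $S=\cW_0$ and $U=\tilde H_0$; these are $L$-subalgebras. A vertex of $\tilde M$ with sum $\al$ is a unit of degree $\al$. So multiplication gives equivariant equivalences
\begin{equation}\label{eq:alpha}
U\otimes_\Lambda\Lambda_\al\simeq\tilde H_\al,
\end{equation}
and $\ell$ induces an equivalence of $L$-algebras $\phi^*U=\bigoplus_\al Ut^\al\simeq H(B)$.

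\begin{definition}
Let $E$ be $k$ or $\Lambda$. A \emph{system over $E$} consists of animated $P\otimes E$-algebras $S$ and $U$, an action of $C_p$ on $U$, and algebra maps $\iota:S\to U$ and $\rho:S\to\phi^*U$. No equivariance is required of $\iota$ or $\rho$.
\end{definition}

Base change and relative Frobenius of systems are defined termwise. Taking $\iota$ to be the inclusion and $\rho=R$, we have attached to $A_e$ a system $N_e$ over $\Lambda$.

\begin{lemma}\label{lem:bc}
For $e\ge1$, the $p^{\rm th}$ power map $A_e\to A_{e+1}$ induces an equivalence $\phi_L^*N_e\simeq N_{e+1}$. Under it, the transition map $N_{e+1}\to N_e$ is the relative Frobenius over $L$.
\end{lemma}
\begin{proof}
By \eqref{eq:bc}, $\phi_L^*H(A_e)\to H(A_{e+1})$ is a degreewise isomorphism. Since $\phi^*U\simeq H(A_e)$, the first assertion holds for the term $U$. For $S$, let $\gamma$ generate $C_p$ and consider the complex of simplicial $L$-modules
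\[\cdots\xto{1-\gamma}U\xto{\rm Nm}U\xto{1-\gamma}U\xto{\rm Nm}S\To0.\]
The degreewise Tate cohomology of $\tilde H(A_e)$ lies in the summand $U$, so each homology module of this complex is $H(A_e)$. Thus $\phi_L^*$ of the complex for $A_e$ maps quasi-isomorphically to the complex for $A_{e+1}$. This map is a weak equivalence on every term other than $S$, and hence also on $S$.

The transition map is $L$-linear. Its composite with $N_e\to N_{e+1}$ is induced by the Frobenius of $A_e$, so it is the degreewise $p^{\rm th}$ power map. This proves the second assertion.
\end{proof}

\begin{corollary}\label{cor:split}
For $e\ge2$ there is a system $N$ over $k$, natural in $I$, such that the transition map $N_{e+1}\to N_e$ is identified with
\[\op{Fr}\otimes\Lambda:\phi^*N\otimes\Lambda\To N\otimes\Lambda,\]
where $\op{Fr}$ is the relative Frobenius over $P$. The term $U$ of $N$ satisfies $\pi_1U=0$, and $C_p$ acts trivially on $\pi_*U$.
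\end{corollary}
\begin{proof}
The ring $\pi_*\Lambda$ is an exterior algebra on $c$ classes of degree one, and $\Lambda$ is the free animated $k$-algebra on them. Frobenius kills these classes, so it factors as $\Lambda\to k\to\Lambda$. Fix such a factorisation. By Lemma \ref{lem:bc},
\[N_e\simeq\phi_L^*N_{e-1}\simeq N\otimes\Lambda,\qquad\text{where }N=\phi^*(N_{e-1}\otimes_\Lambda k).\]
Relative Frobenius commutes with base change along $P\to L$, so a second application of the lemma identifies the transition map.

For the term $U$ of $N$, the ring $\phi^*U\simeq H(A_e)\otimes_LP$ is the derived Hochschild homology of $A_e$ over $P$. Its $\pi_1$ is $\Omega^1_{A_e/P}=0$. Finally, $\pi_*U$ embeds equivariantly in $\pi_*\tilde H(A_e)$, where the action is trivial because it comes from a circle action.
\end{proof}

Let $\mathcal C$ be the stable $\infty$-category whose objects consist of complexes $S,U\in D(k)$, a $C_p$-action on $U$, and non-equivariant maps $\iota,\rho_\al:S\to U$ for $\al\in\Sigma$. We give it the termwise t-structure. A system over $k$, or a similar diagram of $P$-modules, defines an object of $\mathcal C$ by writing $\rho=\sum\rho_\al t^\al$. For $D\in\mathcal C$ put $U_\al=U\otimes\Lambda_\al$ and
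\begin{equation}\label{eq:F}
\cF(D)=\fib\Big((S\otimes\Lambda)\oplus\bigoplus_{\al\ne0}U_\al^{hC_p}\To\bigoplus_{\al\in\Sigma}U_\al\Big).
\end{equation}
On $S\otimes\Lambda$ the map has components $\rho_0-\iota$ and $\rho_\al$ ($\al\neq0$), tensored with the equivalences $\Lambda\simeq\Lambda_\al$. On $U_\al^{hC_p}$ it is minus the forgetful map. This is an exact functor of $D$.

Let $\al\neq0$. Then $\Lambda_\al$ is equivalent to a finite complex of free $k[C_p]$-modules, so $U_\al^{tC_p}=0$. Also $\tilde H_\al$ is degreewise free over $k[C_p]$, so $R$ vanishes on $\cW_\al$ and the norm gives $(\tilde H_\al)_{hC_p}\simeq\cW_\al$. Together with \eqref{eq:alpha} this shows that $\cW_\al\simeq U_\al^{hC_p}$ in the situation of Corollary \ref{cor:split}. Consequently
\begin{equation}\label{eq:ident}
\cF(A_{e+1})\to\cF(A_e)\quad\text{is identified with}\quad\cF(\op{Fr}):\cF(\phi^*N)\to\cF(N).
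\end{equation}

\subsection{Frobenius and the Postnikov filtration}
Say that a map $D\to D'$ in $\mathcal C$ \emph{raises the filtration by three} if it lifts to a map of filtered objects $\tau_{\ge m}D\to\tau_{\ge m+3}D'$, $m\in\bb Z$.

\begin{lemma}\label{lem:three}
If $D\to D'$ raises the filtration by three, then $\cF(D)\to\cF(D')$ is zero on homotopy groups.
\end{lemma}
\begin{proof}
Define $\cF^w(D)$ by replacing $S\otimes\Lambda$ and $U_\al$ in \eqref{eq:F} with their $w$-connective covers, before taking fixed points. Over a field the Postnikov filtration is compatible with tensor products. So the given map lifts to $\cF^n(D)\to\cF^{n+3}(D')$. The cofibre of $\cF^n(D)\to\cF(D)$ is $(n-1)$-truncated, so this map is surjective on $\pi_n$. It is therefore enough to show that $\cF^w(D')\to\cF(D')$ factors through a $(w-2)$-connective spectrum.

Let $S,U$ be the terms of $D'$. For $\al\neq0$, write $U_\al=O\otimes U'_\al$ equivariantly, where $O$ is the chain complex of a circle with free rotation action. Put $Z_\al=O\otimes\tau_{\ge w-1}U'_\al$. The cofibre of $Z_\al\to U_\al$ is $(w-1)$-truncated, so $\tau_{\ge w}U_\al\to U_\al$ factors equivariantly through $Z_\al$. Both $Z_\al$ and $Z_\al^{hC_p}\simeq(Z_\al)_{hC_p}$ are $(w-1)$-connective. Hence we may take
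\[\fib\Big(\tau_{\ge w}(S\otimes\Lambda)\oplus\bigoplus_{\al\ne0}Z_\al^{hC_p}\To\tau_{\ge w}U_0\oplus\bigoplus_{\al\neq0}Z_\al\Big).\qedhere\]
\end{proof}

\begin{lemma}\label{lem:frob}
Let $N$ be a system over $k$ such that $\pi_1U=0$ and $C_p$ acts trivially on $\pi_*U$. Then $\op{Fr}:\tau_{\ge1}\phi^*N\to N$ raises the filtration by three.
\end{lemma}
\begin{proof}
We start with two observations. First, mapping spectra in $\mathcal C$ are given by
\[\op{map}(D,D')=\fib\Big(\op{map}_k(S,S')\oplus\op{map}_k(U,U')^{hC_p}\to\prod\op{map}_k(S,U')\Big),\]
with one factor for each of the maps $\iota,\rho_\al$. So for discrete $D,D'$ we have
\begin{equation}\label{eq:ext}
\op{Ext}^2(D,D')=H^2(C_p,\op{Hom}_k(U,U')),\qquad\op{Ext}^1(D,D')=0\ \text{ if }U=U'=0.
\end{equation}
Second, let $h$ be strictly increasing. A filtered map $X^m\to\tau_{\ge h(m)}N$ lifts to a filtered map $X^m\to\tau_{\ge h(m)+1}N$ provided that each induced map $X^m/X^{m+1}\to(\pi_{h(m)}N)[h(m)]$ is null. Indeed, the cofibre of the map between the two target filtrations is a product of filtered objects, each concentrated in one index. The same holds if we lift at only some of the indices.

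Now put $h(1)=2$ and $h(m)=m+2$ for $m\ge2$. Let $\Sym$ denote derived symmetric powers over $P$, applied termwise. For connective $E$ there are d\'ecalage equivalences $\Sym^i(E[1])\simeq(\wedge^iE)[i]$ and $\Sym^i(E[2])\simeq(\Gamma^iE)[2i]$ \cite[\S I.4.3.2]{Il2}. They show that $\Sym^p$ of an $m$-connective module is $h(m)$-connective. The relative Frobenius factors, compatibly in $m\ge1$, as
\[\phi^*\tau_{\ge m}N\To\Sym^p(\tau_{\ge m}N)\To N,\]
where the first map is derived from $x\mapsto x^p$ and the second is multiplication. We therefore obtain a filtered lift $\phi^*\tau_{\ge m}N\to\tau_{\ge h(m)}N$.

Write $\pi_m=\pi_mN$. The fibre of $\Sym^p(\tau_{\ge m}N)\to\Sym^p(\pi_m[m])$ has a finite filtration with graded pieces
\[\Sym^i(\tau_{\ge m+1}N)\otimes_P\Sym^{p-i}(\pi_m[m]),\qquad1\le i\le p.\]
These are $(2m+1)$-connective for $i<p$ and $h(m+1)$-connective for $i=p$. In both cases they are $(h(m)+1)$-connective. It follows that the $m^{\rm th}$ obstruction to lifting one step further factors through the natural map
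\[o_m:\phi^*\pi_m[m]\To\Sym^p(\pi_m[m])\To\big(\pi_{h(m)}\Sym^p(\pi_m[m])\big)[h(m)].\]

For $m\ge2$, $o_m$ is a class in $\op{Ext}^2$, which by \eqref{eq:ext} is detected on the term $U$. There it is the value of a natural transformation on the module $\pi_mU$, which has trivial $C_p$-action. So it is inflated from a class in $\op{Ext}^2_k=0$. The map $o_1$ is a class in $\op{Ext}^1$ between two objects whose terms $U$ vanish, so it is also zero.

We thus get a filtered lift to $\tau_{\ge h(m)+1}N$. This is what we want for $m\ge2$. For $m=1$ it remains to lift from $\tau_{\ge3}N$ to $\tau_{\ge4}N$. The obstruction lies in $\op{Ext}^2(\phi^*\pi_1,\pi_3)$, which vanishes by \eqref{eq:ext} since $\pi_1U=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:F}}
Let $N$ be as in Corollary \ref{cor:split}, and let $N_A\to N$ be the system attached in the same way to the zero ideal. For $N_A$ the map $\op{Fr}$ is an equivalence, since the transition map is the identity of $A$. It is also zero on positive homotopy groups. Hence $N_A$ is discrete.

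We claim that
\begin{equation}\label{eq:surj}
\pi_n\cF(A)=\pi_n\cF(\phi^*N_A)\To\pi_n\cF(\pi_0\phi^*N)
\end{equation}
is surjective. To see this, let $B$ be $A$ or $A_{e+1}$, with its rings $S$ and $U$. Then $\pi_0U=B^p$ is the degree zero part of $B$. The map $R:\pi_0S\to B$ is surjective, and its kernel is the image of the norm $\pi_0U\to\pi_0S$. Every class in $\pi_0U$ is represented by an invariant element $b^{\otimes p}$, whose norm is zero. So $R$ identifies $\pi_0S$ with $B$, and then $\iota$ becomes $b\mapsto b^p$.

It follows that $\phi^*N_A\to\pi_0\phi^*N$ is a surjection of discrete objects. Let $D$ be its kernel and put $J=I^{[p^{e+1}]}$. On homotopy groups, the restriction to $S\otimes\Lambda$ of the arrow defining $\cF(D)$ is
\[J\otimes\pi_*\Lambda\To J\otimes\pi_*\Lambda,\qquad a\otimes\xi\mapsto(a-a^p)\otimes\xi.\]
This is surjective because $(A,J)$ is henselian. Therefore $\pi_*\cF(D)$ embeds in the homotopy of the source of that arrow. This source is a direct summand of the corresponding source for $\phi^*N_A$, since $D\to\phi^*N_A$ is termwise an injection of vector spaces with trivial action. So $\pi_*\cF(D)\to\pi_*\cF(\phi^*N_A)$ is injective, which proves the claim.

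Now use \eqref{eq:ident} and let $x\in\pi_n\cF(\phi^*N)$. By \eqref{eq:surj}, after subtracting a class from $\pi_n\cF(A)$ we may assume that $x$ comes from $\pi_n\cF(\tau_{\ge1}\phi^*N)$. Its image in $\pi_n\cF(N)$ then vanishes by Lemmas \ref{lem:frob} and \ref{lem:three}.\qed

\section{The Geisser--Levine and Bloch--Kato--Gabber theorems}\label{s:proofs}
\subsection{Finite level}\label{ss:finite}
\begin{proof}[Proof of Theorem \ref{thm:K}]
We may assume that $A$ is framed. Henselising along $I$ preserves this property and does not change the rings $A_e$, so we may also assume that $(A,I)$ is henselian.

(i): Symbols lie in the image because units lift. For the converse, first let $r=1$ and put $J=I^{[p^e]}$. By (K3) and Proposition \ref{prop:detect}, the map
\[K_{n-1}(A,J;\bb Z/p)\To\pi_{n-1}\cF(A,J)\]
is injective. By Theorem \ref{thm:F}, the boundary map $K_n(A_e;\bb Z/p)\to K_{n-1}(A,J;\bb Z/p)$ therefore kills the image of $K_n(A_{e+1};\bb Z/p)$. So this image comes from $K_n(A;\bb Z/p)$, which is generated by symbols by (K1).

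Now let $r>1$ and $x\in K_n(A_{e+r};\bb Z/p^r)$. By the case $r=1$ we may subtract symbols from $x$ so that it vanishes in $K_n(A_{e+r-1};\bb Z/p)$. Its image in $K_n(A_{e+r-1};\bb Z/p^r)$ then comes from $K_n(A_{e+r-1};\bb Z/p^{r-1})$, and we conclude by induction on $r$.

(ii): A $p^r$-torsion element of $K_n(A_{e+r})$ is the Bockstein of a class in $K_{n+1}(A_{e+r};\bb Z/p^r)$. By (i) this class becomes integral over $A_e$, so its Bockstein vanishes there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:M}(ii)]
Assume that $A$ is framed, and let $B=A_{e'}$ with $e'\ge1$. The derivations $\partial_i=t_i\,\partial/\partial t_i$ descend to $B$. For $i_1<\dots<i_n$ the formula
\[b_0\otimes\cdots\otimes b_n\mapsto b_0\,\partial_{i_1}(b_1)\cdots\partial_{i_n}(b_n)\]
defines a map $\pi_nH(B)\to B$. Up to sign, the Dennis trace sends a symbol to the antisymmetrisation of its $\dlog$ form \cite[\S8.4]{Lo}, and the above maps recover the coefficients of that form. So if $y\in K^M_n(A)$ maps into $pK_n(B)$, then $\dlog y\in I^{[p^{e'}]}\Omega^n_A$.

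Suppose that $x\in K_n^M(A_e)$ maps to $p^rz\in K_n(A_e)$. By induction on $r$, it is the image of $p^{r-1}y$ for some $y\in K_n^M(A)$. Then $y-pz\in K_n(A_e)$ is killed by $p^{r-1}$. By Theorem \ref{thm:K}(ii) it vanishes in $K_n(A_{e'})$, where $e'=e-r+1\ge2$. The previous paragraph and Proposition \ref{prop:r1} give $y\in pK_n^M(A)+\{1+I^{[p^{e'}]}\}$. Multiplying by $p^{r-1}$ shows that $x\in p^rK_n^M(A_e)$.
\end{proof}

\subsection{Ordinary powers}\label{ss:pro}
\begin{proof}[Proof of Theorem \ref{thm:pro}]
Let $q=p^{r+2}$. If non-negative integers $a_1,\dots,a_m$ have sum at least $(s+m-1)q$, then $\sum_j\lfloor a_j/q\rfloor\ge s$. Hence $I^t\subseteq(I^s)^{[q]}$, and the transition map factors as
\[A/I^t\To A/(I^s)^{[p^{r+2}]}\To A/(I^s)^{[p^2]}\To A/I^s.\]
Apply Theorems \ref{thm:M} and \ref{thm:K} to the ideal $I^s$. The first arrow kills the kernels of both maps out of $K_n^M/p^r$. The second kills the $p^r$-torsion in $K_n$ and sends $K_n(-;\bb Z/p^r)$ into the symbols. Finally, $\dlog$ is surjective by (K2).
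\end{proof}

The bound can be checked on stalks and depends on $I$ only through $m$. So the same isomorphisms hold for the pro Zariski, Nisnevich and \'etale sheaves attached to the infinitesimal thickenings of any closed subscheme of a regular Noetherian $\bb F_p$-scheme.

\subsection{The cases $e=0,1$ in syntomic cohomology}
Let $\bb Z/p^r(n)$ denote syntomic cohomology. On $k$-algebras, $\bb Z/p(n)[n]$ is the left derived functor of $\fib(1-C^{-1}:\Omega^n\to\Omega^n/d\Omega^{n-1})$, and it may be computed using ind-smooth simplicial resolutions \cite[\S8]{BMS}, \cite[Thm.~5.1]{AMMN}. Its $H^n$ on a local ring is $K_n^M/p$ \cite[Thm.~0.4]{LM}. The analogue of Theorem \ref{thm:K} is therefore the following statement, in which $e$ is unrestricted.

\begin{proposition}\label{prop:syn}
Let $A,I$ be as in Theorem \ref{thm:pro}. For all $e\ge0$ and $j<n$, the map
\[H^j(\bb Z/p^r(n)(A_{e+r}))\To H^j(\bb Z/p^r(n)(A_e))\]
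is zero.
\end{proposition}
\begin{proof}
By induction on $r$ and a change of ideal we may assume $r=1$ and $e=0$. As before we may assume that $A$ is framed. Choose a simplicial resolution $E_\bullet\to A/I$ by polynomial $A$-algebras. Since $\phi$ is flat, $A\otimes_{\phi,A}E_\bullet$ resolves $A_1$. The map $a\otimes x\mapsto ax^p$ to $E_\bullet$ lifts $A_1\to A_0$ and kills the forms $d(1\otimes x)$. The map on the complexes $\bb Z/p(n)[n]$ therefore factors through the fibre of
\[1-C^{-1}:\phi_*\Omega^n_A\otimes_AE_\bullet\To\phi_*(\Omega^n_A/d\Omega_A^{n-1})\otimes_AE_\bullet.\]
Both $A$-modules here are free, so both terms have homotopy only in degree zero. The fibre thus has no cohomology in negative degrees.
\end{proof}

\end{document}
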